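\documentclass[preprint,amsmath,amssymb,nofootinbib,eqsecnum]{revtex4}
\begin{document}

\title{Stable Quasi-Black Holes from Extremal Charged Solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extremal charged dust can form nonsingular bodies that are arbitrarily close to being black holes, but it offers no resistance to collapse. We show that the same spacetimes become stable when the dust is frozen into an elastic solid, however soft. For a bounded body of any shape, with or without hair, the Majumdar-Papapetrou solution is then the unique state of least mass among maximal initial data. Apart from rigid motions, all linear perturbations of the metric, the electromagnetic field and the matter stay bounded in an energy norm. In spherical symmetry we also treat the nonlinear problem. For the Bonnor star and similar families, the energy barrier against trapped surfaces is of exact order $\epsilon^{3/2}$, where $\epsilon$ is the minimum of $g^{rr}$.
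\end{abstract}
\maketitle

\section{Introduction}

A static body with no horizon can imitate a black hole to any desired accuracy. In spherical symmetry, with $r$ the area radius, the quality of the imitation is measured by the minimum value $\epsilon$ of $g^{rr}$. Nonsingular solutions in which $\epsilon$ can be taken arbitrarily small are called quasi-black holes~\cite{lue}. Following work of Bonnor and Wickramasuriya~\cite{bonnor}, Lemos and Weinberg~\cite{lw} built such solutions, with and without hair, from dust whose charge and mass densities are equal. Meinel and H\"utten~\cite{meinel} later showed that bodies of any shape can be used. For a review, see Ref.~\cite{review}.

If these objects are to be mistaken for black holes, they must survive small disturbances. Extremal dust does not, because every arrangement of it is an equilibrium and there is no restoring force. Its radial perturbations drift at constant speed~\cite{acena}, and numerical evolutions end in collapse or dispersal however small the initial velocity~\cite{visaguirre}.

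Other forms of matter have given mixed results. The charged fluid spheres of Anninos and Rothman~\cite{anninos} become unstable before reaching the critical limit, and the collisionless shells studied by East~\cite{east} approach it along an unstable branch. Causal, radially stable balls of neutral elastic matter were found in Ref.~\cite{alho} only up to $M/r\approx0.389$. The closest positive result is that of Masa, Lemos and Zanchin~\cite{masa}, who found numerically that certain fluid quasi-black holes are radially stable for suitable adiabatic indices. We know of no quasi-black hole whose stability against nonradial perturbations has been established.

In this paper we keep the spacetimes of extremal dust, but let the dust solidify in place. The solid is unstressed, so the static solution does not change. Deforming it, however, adds energy without adding charge. We will show that this makes the quasi-black hole the unique ground state of the body, and makes it linearly stable with no symmetry assumed of either the body or the perturbation. Both results hold arbitrarily close to the critical limit and for arbitrarily small sound speeds. For spherical bodies we will also determine the order of the nonlinear barrier against collapse.

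Behind these results lies the bound $M\ge Q$ of Gibbons and Hull~\cite{gh}. We use a conformal derivation of it. A conformal reduction of the Riemannian bound to the ordinary positive mass theorem was given by McCormick~\cite{mccormick}, and the case of equality was also studied by Raulot~\cite{raulot}. The link between the second variation of the mass and stability is likewise well known~\cite{bd,hw}. The bound cannot by itself give stability, since dust obeys it too. What must be shown is that for a solid the excess mass controls the entire perturbation.

Section~II sets out the equations and the matter model. The ground state is treated in Sec.~III, linear perturbations in Sec.~IV, and the barrier in Sec.~V. Section~VI contains some final comments.

\section{Basic Equations}

\subsection{Static solutions}

We use geometrized units. Let $\Omega\subset\mathbb R^3$ be a bounded connected domain with smooth boundary, and let $\sigma$ be smooth and positive on its closure and zero outside. Write $dq=\sigma\,d^3x$ and $Q=\int dq$. The Majumdar-Papapetrou solution~\cite{mp} with this charge distribution is
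\begin{equation}
ds^2=-\frac{dt^2}{U^2}+U^2d{\bf x}^2,\qquad
U({\bf x})=1+\int_\Omega\frac{dq'}{|{\bf x}-{\bf x}'|}\,,
\label{mp}
\end{equation}
with electric field $E_i=-\partial_i\ln U$. Its source is dust with mass and charge density $\sigma/U^3$, and its total mass is $Q$.

Two families of quasi-black holes are worth keeping in mind. In the first, $\Omega$ is a ball $R\equiv|{\bf x}|<R_b$ and
\begin{equation}
4\pi\sigma=\frac{3q_0c^2}{(R^2+c^2)^{5/2}}
+b\,\frac{2R^2+3c^2}{(R^2+c^2)^{3/2}}\,.
\label{lwfamily}
\end{equation}
For $b>0$ these are the solutions with hair of Ref.~\cite{lw}. For $b=0$ they are the solutions without hair, cut off at $R_b$. In the second family an arbitrary profile is rescaled~\cite{meinel},
\begin{equation}
\sigma({\bf x})=c^{-3}\sigma_1({\bf x}/c)\,.
\label{scaled}
\end{equation}
The Bonnor star corresponds to $\sigma_1$ constant on a ball. In both families the critical limit is $c\to0$.

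\subsection{Extremal solids}

We use standard relativistic elasticity~\cite{cq}. Each particle is labeled by its position $X^A\in\Omega$ in the solution (\ref{mp}). In a general motion the $X^A$ are scalar fields that are constant along the four-velocity $u^a$. Distances in the local rest frame are given by the inverse $\hat g_{AB}$ of the matrix $g^{ab}\partial_aX^A\partial_bX^B$. The strain and the rest mass density are
\begin{equation}
e_{AB}=\tfrac12\left[\hat g_{AB}-U(X)^2\delta_{AB}\right],\qquad
\rho=\frac{\sigma(X)}{\sqrt{\det\hat g}}\,.
\end{equation}
The solid is extremal in the sense that its electric current is $\rho u^a$. If $w(X,e)$ is the elastic energy per unit rest mass, the matter stress-energy tensor is
\begin{equation}
T^{\rm m}_{ab}=\rho(1+w)u_au_b+p_{ab}\,,
\end{equation}
where the rest frame components of the stress are $p^{AB}=-\rho\,\partial w/\partial e_{AB}$. These definitions imply, without any use of the field equations, that
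\begin{equation}
\nabla_a(\rho u^a)=0\,,\qquad u^a\nabla^bT^{\rm m}_{ab}=0\,.
\label{matterid}
\end{equation}
The field equations are $dF=0$ and
\begin{equation}
{\cal G}_{ab}\equiv G_{ab}-8\pi(T^{\rm m}_{ab}+T^{\rm em}_{ab})=0\,,\qquad
{\cal J}^a\equiv\nabla_bF^{ab}-4\pi\rho u^a=0\,.
\label{field}
\end{equation}
The surface of the body is free and carries no thin shell.

We require $w$ to be smooth, with
\begin{equation}
w=\tfrac12Z(e,e)+O(e^3)\,,
\end{equation}
where the quadratic form $Z$ is positive definite throughout $\bar\Omega$. At zero strain the solid has the stress-energy tensor of dust, so Eq.~(\ref{mp}) is still an exact solution. An example is
\begin{equation}
w=\tfrac12(v_L^2-2v_T^2)({\rm tr}\,e)^2+v_T^2\,{\rm tr}\,e^2,\qquad
0<\tfrac43v_T^2<v_L^2<1\,,
\label{hooke}
\end{equation}
with traces taken using $U^2\delta_{AB}$. The longitudinal and transverse sound speeds $v_L$ and $v_T$ can be as small as we like.

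In nonlinear statements we restrict the strain to an \emph{elastic range}. This is a neighborhood of $e=0$ in which $w>0$ for $e\ne0$, the principal stretches lie between $1/2$ and $3/2$, and the principal stresses are at most $\rho(1+w)/2$ in magnitude. Any sufficiently small neighborhood will do, and the dominant energy condition holds there.

\subsection{An identity for the constraints}

Consider a spacelike slice with unit normal $n^a$, metric $g_{ij}$, scalar curvature ${\cal R}_g$, extrinsic curvature $K_{ij}$, and electric and magnetic fields $E$ and $B$. Let $v$ be the relative velocity of the matter and the normal observers. The densities of charge and of matter energy on the slice are
\begin{equation}
\rho_{\rm e}=\frac{\rho}{\sqrt{1-v^2}}\,,\qquad
\mu=\frac{\rho(1+w)+p(v,v)}{1-v^2}\,.
\label{densities}
\end{equation}
We combine the Hamiltonian constraint and Gauss's law into
\begin{align}
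{\cal C}&\equiv2{\cal G}_{ab}n^an^b+4{\cal J}_an^a\nonumber\\
&={\cal R}_g-|K|^2+({\rm tr}K)^2-2|E|^2-2|B|^2-16\pi\mu
-4({\rm div}_gE-4\pi\rho_{\rm e})\,.
\end{align}
For any positive function $W$, define
\begin{equation}
\gamma_{ij}=W^{-2}g_{ij}\,,\qquad y^i=W^2E^i+\ell^i,\qquad
\ell^i=\gamma^{ij}\partial_j\ln W\,.
\label{ydef}
\end{equation}
In the static solution, $W=U$ gives $\gamma_{ij}=\delta_{ij}$ and $y=0$. In general,
\begin{align}
W^2{\cal R}_g&={\cal R}_\gamma-4\,{\rm div}_\gamma\ell-2|\ell|_\gamma^2\,,\nonumber\\
W^2|E|^2&=|y-\ell|_\gamma^2\,,\\
W^2{\rm div}_gE&={\rm div}_\gamma(y-\ell)+\gamma(\ell,y-\ell)\,.\nonumber
\end{align}
On substituting these into $\cal C$, all the terms containing $\ell$ cancel, leaving
\begin{equation}
W^2{\cal C}={\cal R}_\gamma-4\,{\rm div}_\gamma y-2|y|_\gamma^2
-W^2\left[|K|^2-({\rm tr}K)^2+2|B|^2+16\pi(\mu-\rho_{\rm e})\right].
\label{identity}
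\end{equation}
Here and below the pointwise norms of $K$, $E$, $B$ and $v$ are the physical ones. Equation~(\ref{identity}) holds whether or not the field equations do.

\section{The Ground State}

We first compare the static solution with other states of the same body. By a state we mean here a solution of the constraints on $\mathbb R^3$ with ${\rm tr}K=0$ and with the strain in the elastic range. We take $g_{ij}$ to be $C^1$ and $K$, $E$, $B$ to be continuous, all being smooth up to the surface from either side. At infinity $g_{ij}-\delta_{ij}=O(R^{-1})$ and $K,E,B=O(R^{-2})$, with each derivative gaining a power. The ADM energy is denoted by $M$. The fields need not be close to their static values.

The bound on the stresses gives $p(v,v)\ge-\rho(1+w)v^2/2$. Equation~(\ref{densities}) then implies
\begin{equation}
\mu-\rho_{\rm e}\ge\rho_{\rm e}w
+\tfrac12\rho(1+w)\left[(1-v^2)^{-1/2}-1\right]^2.
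\label{local}
\end{equation}
In particular ${\cal R}_g\ge0$. The equation $8\nabla_g^2\phi={\cal R}_g\phi$ therefore has a positive solution tending to unity at infinity, and the choice $W=\phi^{-2}$ makes ${\cal R}_\gamma=0$. If $M_\gamma$ is the mass of $\gamma$, then $W=1+(M-M_\gamma)/R+\cdots$, so the flux of $y$ at infinity is $4\pi(Q-M+M_\gamma)$. Integrating Eq.~(\ref{identity}) with ${\cal C}=0$, we obtain
\begin{equation}
M-Q=M_\gamma+\frac1{16\pi}\int\left\{2|y|_\gamma^2
+W^2\left[|K|^2+2|B|^2+16\pi(\mu-\rho_{\rm e})\right]\right\}dV_\gamma\,.
\label{mass}
\end{equation}
The positive mass theorem~\cite{pmt} says that a complete, asymptotically flat three-metric of nonnegative scalar curvature has nonnegative mass, and that the mass vanishes only for Euclidean space. It holds for metrics with two derivatives in $L^p$, $p>3$~\cite{bartnik}, and so applies to $\gamma$. Thus $M\ge Q$.

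Now suppose that $M=Q$. Then $\gamma$ is Euclidean, and $y$, $K$, $B$, $v$ and $e$ all vanish. Let $f(X)$ be the position of the particle $X$ in Cartesian coordinates for $\gamma$. Since $y=0$, Gauss's law is a Poisson equation for $W$, with solution
\begin{equation}
W({\bf x})=1+\int_\Omega\frac{dq'}{|{\bf x}-f(X')|}\,.
\label{Wsol}
\end{equation}
For dust, $f$ would be arbitrary. For the solid, $e=0$ requires that $f$ stretch all Euclidean lengths at $X$ by the same factor
\begin{equation}
\omega(X)^2=U(X)/W(f(X))\,.
\label{omega}
\end{equation}
By Liouville's theorem a conformal map of a connected domain in $\mathbb R^3$ is a M\"obius transformation, and hence obeys
\begin{equation}
|f(X)-f(X')|=\omega(X)\,\omega(X')\,|X-X'|\,.
\end{equation}
Using this and Eqs.~(\ref{mp}) and (\ref{Wsol}) in Eq.~(\ref{omega}), we find
\begin{equation}
\omega(X)^2-1+\int_\Omega\left[\frac{\omega(X)}{\omega(X')}-1\right]
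\frac{dq'}{|X-X'|}=0\,.
\label{maxprinciple}
\end{equation}
The function $\omega$ is positive and continuous on $\bar\Omega$. At its maximum the integral is nonnegative, so $\omega\le1$. At its minimum the integral is nonpositive, so $\omega\ge1$. Therefore $\omega=1$ and $f$ is an isometry. We have shown the following.

\emph{Every state of the solid has $M\ge Q$, and the only state with $M=Q$ is, up to isometry, the static solution~(\ref{mp}).}

\section{Perturbations Without Symmetry}

A minimum of the mass could still be degenerate at second order, and so allow perturbations that grow with time. To exclude this we will construct a conserved energy and show that it controls the perturbation.

\subsection{Choice of variables}

Let $(\delta g_{ab},\delta F_{ab})$ solve the linearized field equations. We use comoving coordinates, so that $X^A=x^A$ and the body always occupies $\Omega$. The strain is then $e_{ij}=\delta g_{ij}/2$ to first order. As there is no surface layer, we take $\delta g_{ab}$ to be $C^1$ and $\delta F_{ab}$ to be continuous, both being smooth up to the surface from either side. At infinity we assume, for some $\alpha$ with $1/2<\alpha<1$, that
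\begin{equation}
\delta g_{ab}=O(R^{-\alpha})\,,\qquad
\partial_t\delta g_{ij},\ \delta F_{ab}=O(R^{-1-\alpha})\,,
\label{falloff}
\end{equation}
locally uniformly in $t$. Space derivatives gain a power of $R$, and time derivatives lose none.

We may assume that the slices are maximal to first order. Indeed, a gauge transformation along $\tau\,\partial_t$ preserves the comoving condition and $\delta g_{ij}$, while it changes ${\rm tr}K$ by $-U^{-2}\partial_i(U^{-1}\partial_i\tau)$. Standard weighted elliptic theory~\cite{bartnik} gives a $\tau=O(R^{1-\alpha})$ that cancels ${\rm tr}K$ at $t=0$. The evolution equations give $\partial_t{\rm tr}K=O(R^{-2-\alpha})$, so the cancellation is maintained by solving for $\partial_t\tau=O(R^{-\alpha})$. This respects Eq.~(\ref{falloff}).

On each slice we make the flat space York decomposition~\cite{york}
\begin{equation}
U^{-2}\delta g_{ij}=h_{ij}+\partial_i\xi_j+\partial_j\xi_i+2\psi\,\delta_{ij}\,.
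\label{york}
\end{equation}
Here $h_{ij}$ is transverse and traceless, $h$ and $\psi$ are $O(R^{-\alpha})$, and $\xi=O(R^{1-\alpha})$. Let $y$ now denote the first order part of the vector in Eq.~(\ref{ydef}), with $\delta W=U\psi$, and put
\begin{equation}
\chi=U\psi-\xi\cdot\nabla U\,.
\end{equation}
Since $\sqrt g\,E^i=\sqrt\gamma\,(Wy^i-\gamma^{ij}\partial_jW)$, we have
\begin{align}
(\delta-{\cal L}_\xi)\,g_{ij}&=U^2h_{ij}+2U\chi\,\delta_{ij}\,,\label{eulerg}\\
(\delta-{\cal L}_\xi)(\sqrt g\,E^i)&=Uy_i-\partial_i\chi+h_{ij}\partial_jU\,.\label{eulerE}
\end{align}
Thus $\xi$ is the displacement of the matter, and these are the Eulerian perturbations of the fields. Together with $v$, $K$ and $B$, they specify the perturbed data completely. A translation or rotation can be added to $\xi$, with the corresponding change in $\chi$, without affecting any of these equations.

\subsection{The conserved energy}

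We follow Taub's method~\cite{taub} of using the Bianchi identity at second order. Consider the fields $g+\eta\,\delta g$ and $F+\eta\,\delta F$, with $X^A=x^A$. They violate Eq.~(\ref{field}) only at order $\eta^2$. A superscript $(2)$ will denote the coefficient of $\eta^2$.

The vector $t^a=(\partial_t)^a$ is parallel to $u^a$ for every $\eta$. Equation~(\ref{matterid}) and the Bianchi identities therefore give
\begin{equation}
\nabla_a{\cal J}^a=0\,,\qquad t^a\nabla^b{\cal G}_{ab}=2\,t^aF_{ab}{\cal J}^b\,.
\end{equation}
In the background $t^a$ is a Killing vector and $t^aF_{ab}=-\nabla_bU^{-1}$. It follows that
\begin{equation}
{\cal P}_b=t^a{\cal G}^{(2)}_{ab}+2U^{-1}{\cal J}^{(2)}_b
\end{equation}
is a conserved current on the background.

The normal component of this current is continuous across the surface of the body. To see this, note that for a $C^1$ metric and a continuous $F$, the normal components of $G_{ab}$, $T^{\rm em}_{ab}$ and $\nabla_bF^{ab}$ involve only continuous quantities and their tangential derivatives. The matter terms are proportional to $u^a$, which is tangent to the surface.

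There is also no flux at infinity. The spatial components of $\cal P$ are the quadratic parts of the momentum constraint and of Amp\`ere's law, and by Eq.~(\ref{falloff}) these are $O(R^{-1-2\alpha})=o(R^{-2})$. Since ${\cal P}_bn^b={\cal C}^{(2)}/2U$ and $\sqrt g=U^3$, we conclude that
\begin{equation}
{\cal E}\equiv-\frac1{16\pi}\int U^2{\cal C}^{(2)}\,d^3x
\end{equation}
is independent of time.

To evaluate $\cal E$, take $W=Ue^{\eta\psi}$ in Eq.~(\ref{identity}), multiply by $\sqrt\gamma$, and extract the coefficient of $\eta^2$. The left side gives $U^2{\cal C}^{(2)}$. On the right, the divergence integrates to zero because $(\sqrt\gamma\,y)^{(2)}=O(R^{-1-2\alpha})$, and $({\rm tr}K)^2$ is of fourth order. The integral of $(\sqrt\gamma\,{\cal R}_\gamma)^{(2)}$ is the quadratic Einstein action about flat three-space, evaluated on $h_{ij}+\partial_i\xi_j+\partial_j\xi_i$. By gauge invariance it equals $-\frac14\int\partial_kh_{ij}\partial_kh_{ij}\,d^3x$~\cite{bd}, all surface terms being $O(R^{1-2\alpha})$. Finally, Eq.~(\ref{densities}) gives $\mu-\rho_{\rm e}=\rho(w+v^2/2)+O(\eta^3)$. Hence
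\begin{align}
{\cal E}={}&\frac1{16\pi}\int\left[\tfrac14\partial_kh_{ij}\partial_kh_{ij}
+2y_iy_i+U^2\left(|K|^2+2|B|^2\right)\right]d^3x\nonumber\\
&+\frac12\int_\Omega\left[v^2+Z(e,e)\right]\frac{dq}{U}\,,
\label{energy}
\end{align}
where $K$, $B$, $v$ and $e$ are now first order quantities. Every term is nonnegative.

\subsection{Control of the displacement}

Neither $\xi$ nor $\chi$ appears explicitly in Eq.~(\ref{energy}), and it remains to bound them. We write $\|\cdot\|$ for the $L^2$ norm on $\mathbb R^3$ and $\|\cdot\|_\Omega$ for that on $\Omega$. The letter $C$ denotes constants that depend only on the background and on $Z$. Hardy's inequality shows that $\|h\|_\Omega$ and $\|h\nabla U\|$ are at most $C\|\nabla h\|\le C\sqrt{\cal E}$.

The charge is frozen into the comoving coordinates, so $\partial_i\,\delta(\sqrt g\,E^i)=0$. The divergence of Eq.~(\ref{eulerE}) then gives, in the sense of distributions,
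\begin{equation}
\nabla^2\chi=\partial_i\left(Uy_i+h_{ij}\partial_jU+4\pi\sigma\xi_i\right).
\label{chi}
\end{equation}
Inside the body Eq.~(\ref{york}) reads
\begin{equation}
U^{-2}e_{ij}=\tfrac12h_{ij}+\partial_{(i}\xi_{j)}
+U^{-1}(\chi+\xi\cdot\nabla U)\,\delta_{ij}\,.
\label{strain}
\end{equation}
The traceless part of $\partial_{(i}\xi_{j)}$ thus has norm at most $C\sqrt{\cal E}$ on $\Omega$.

We now use the conformal Korn inequality~\cite{dain}. On a bounded Lipschitz domain in three dimensions, it bounds $\|\xi\|_{H^1(\Omega)}$ by the $L^2$ norms of $\xi$ and of this traceless part. By Rellich's compactness theorem, the norm of $\xi$ can be dropped if we work modulo the kernel, which is the ten-dimensional space of conformal Killing vectors. There is therefore a conformal Killing vector $\zeta$ with
\begin{equation}
\|\xi-\zeta\|_{H^1(\Omega)}\le C\sqrt{\cal E}\,.
\label{korn}
\end{equation}

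The possible $\zeta$ include the dilation, which moves the body along the family (\ref{scaled}) toward a black hole. To control it we must use the trace of Eq.~(\ref{strain}). The part of $\chi$ generated by $\zeta$ is
\begin{equation}
\chi_\zeta({\bf x})=\int_\Omega\zeta({\bf x}')\cdot\nabla'
\frac1{|{\bf x}-{\bf x}'|}\,dq'\,.
\end{equation}
Equations~(\ref{chi}) and (\ref{korn}) give $\|\nabla(\chi-\chi_\zeta)\|\le C\sqrt{\cal E}$, and Hardy's inequality gives the same bound for $\|\chi-\chi_\zeta\|_\Omega$. With $\theta=\frac13\nabla\cdot\zeta$, the trace of Eq.~(\ref{strain}) now implies
\begin{equation}
\|L\|_\Omega\le C\sqrt{\cal E}\,,\qquad L\equiv U\theta+\zeta\cdot\nabla U+\chi_\zeta\,.
\end{equation}
Write $\theta'=\theta({\bf x}')$. Every conformal Killing vector satisfies
\begin{equation}
[\zeta({\bf x})-\zeta({\bf x}')]\cdot({\bf x}-{\bf x}')
=\tfrac12(\theta+\theta')\,|{\bf x}-{\bf x}'|^2\,.
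\end{equation}
Using this and the integral for $U$, we obtain
\begin{equation}
L=\theta+\frac12\int_\Omega\frac{\theta-\theta'}{|{\bf x}-{\bf x}'|}\,dq'\,,
\end{equation}
which is the linearization of Eq.~(\ref{maxprinciple}). Consequently
\begin{equation}
\int\theta L\,dq=\int\theta^2dq
+\frac14\iint\frac{(\theta-\theta')^2}{|{\bf x}-{\bf x}'|}\,dq\,dq'
\ge\int\theta^2dq\,,
\end{equation}
and so $\|\theta\|_\Omega\le C\sqrt{\cal E}$.

The function $\theta$ determines $\zeta$ up to a translation and a rotation. After subtracting this rigid motion from $\xi$, we have $\|\xi\|_{H^1(\Omega)}\le C\sqrt{\cal E}$. Equation~(\ref{chi}) then bounds $\|\nabla\chi\|$. This gives our main result.

\emph{For any $\Omega$, $\sigma$ and $Z$ as in Sec.~II there is a constant $C$ with the following property. Every linear perturbation in the class of Sec.~IV~A obeys at all times, after a rigid motion is subtracted from $\xi$,}
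\begin{equation}
\|\xi\|^2_{H^1(\Omega)}+\|v\|_\Omega^2+\|\nabla h\|^2+\|\nabla\chi\|^2
+\|y\|^2+\|K\|^2+\|B\|^2\le C\,{\cal E}(0)\,.
\label{bound}
\end{equation}

The rigid motion must be allowed for, since a perturbation can set the body moving or turning. The strain is insensitive to it and stays bounded in $L^2$. In particular there are no growing modes. A perturbation proportional to $e^{st}$ with ${\rm Re}\,s>0$ has ${\cal E}\to0$ as $t\to-\infty$, and hence ${\cal E}=0$. By Eq.~(\ref{bound}) it describes the unperturbed data on every slice, and is pure gauge.

\section{The Barrier Against Collapse}

We next ask how much energy is needed to turn a quasi-black hole into a true one. We answer this in spherical symmetry, using the full nonlinear equations.

\subsection{Spherical states}

Consider the family (\ref{scaled}) with $\sigma_1$ spherically symmetric. By a choice of units and of $c$, we may set $Q=1$ and take the support of $\sigma_1$ to be the unit ball. Every spherical solution of Sec.~II, including each of those in Eq.~(\ref{lwfamily}), belongs to some family of this kind.

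Label the shells by $z=R/c\in[0,1]$, and let primes now denote $d/dz$. Let $P(z)\ge1$ be the Coulomb potential of $\sigma_1$, so that the enclosed charge is $q=-z^2P'$. The static spatial metric is $H^2(dz^2+z^2d\Omega_2^2)$ with $H=c+P$, and the area radius is $r_0=zH$. The function $a=r_0'$ satisfies
\begin{equation}
r_0-q=za\,,\qquad a'=-q'/z\,,\qquad a(1)=c\,.
\label{a}
\end{equation}
Since $g^{rr}=a^2/H^2$ in the body, $\sqrt\epsilon$ lies between $c/[c+P(0)]$ and $c$.

In this section we use slices orthogonal to the flow. Let $\lambda_r$ and $\lambda_\theta=r/r_0$ be the radial and tangential stretches, and let $\Gamma=r'/(\lambda_rH)$ and $\dot r$ be the derivatives of $r$ with respect to proper length and proper time. The mass function $m$, defined by $(\nabla r)^2=1-2m/r+q^2/r^2$, obeys $m'=4\pi r^2\rho(1+w)r'+qq'/r$~\cite{bekenstein}. In terms of $D=m-q$ and $s=1-q/r$, these relations are
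\begin{equation}
(\nabla r)^2=\Gamma^2-\dot r^2=s^2-\frac{2D}r\,,\qquad
D'=\left[(1+w)\Gamma-s\right]q'\,.
\label{ms}
\end{equation}
A spherical state is a solution of these constraints with continuous stretches in the elastic range, and with $D(0)=0$ and $\Gamma(0)=1$. The exterior is Reissner-Nordstr\"om, and $D(1)=M-Q$ is conserved.

We fix the elastic range, and assume that within it
\begin{equation}
\kappa\left[(\lambda_r-1)^2+(\lambda_\theta-1)^2\right]\le w\le
\Lambda\kappa\left[(\lambda_r-1)^2+(\lambda_\theta-1)^2\right],
\label{kappa}
\end{equation}
with $\Lambda$ fixed and $0<\kappa\le1$. For Eq.~(\ref{hooke}) with a fixed ratio of sound speeds, $\kappa$ is proportional to $v_T^2$.

Consider continuous paths of states that lead from the static solution to a state containing a sphere with $(\nabla r)^2\le0$. We define the barrier $\cal B$ as the infimum, over such paths, of the largest value of $M-Q$ on the path. Time evolution traces out a path of constant $M$. Hence data that can be joined to the static solution while keeping $M-Q<{\cal B}$ form no trapped sphere for as long as the solution remains regular and in the elastic range.

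Below we fix any $c_0$ and take $c\le c_0$. The constants $C$ are now independent of $c$, of $\kappa$ and of the state. Note that $1\le H\le C$, $c\le a\le C$ and $z^2/C\le q'\le Cz^2$.

\subsection{Lower bound}

Near the center, $r\ge z/2$ gives $s\ge1-Cz^2$. The energy density is bounded in the elastic range, so $D\le Cr^3$ as long as $s$ and $\Gamma$ are positive. By continuity there is then a fixed $z_1\in(0,1)$ such that $s\ge1/2$, $(\nabla r)^2\ge1/4$ and $\Gamma\ge1/2$ for $z\le z_1$.

On the remaining interval $J=[z_1,1]$, put $\Delta=r-r_0$ and suppose for the moment that
\begin{equation}
|\Delta|\le kc\,,\qquad D\le kca\,,
\label{boot}
\end{equation}
where $k$ is a small fixed constant. Since $rs=za+\Delta$, we can choose $k$ so that $a/C\le s\le Ca$ and $(\nabla r)^2\ge s^2/4$ on $J$. Thus no sphere in the body is trapped. Also $\Gamma$ cannot change sign, so $\Gamma\ge\Gamma_0\equiv\sqrt{(\nabla r)^2}$. Using $s-\Gamma_0=2D/[r(s+\Gamma_0)]$, we can rewrite Eq.~(\ref{ms}) as
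\begin{equation}
D'+\frac{2q'}{r(s+\Gamma_0)}\,D=\left(w\Gamma+\Gamma-\Gamma_0\right)q'\,.
\label{Deq}
\end{equation}
The right side is nonnegative, so $D\ge0$ everywhere.

On $J$, Eq.~(\ref{boot}) gives
\begin{equation}
\frac2{r(s+\Gamma_0)}=\frac1{rs}+\frac{s-\Gamma_0}{rs(s+\Gamma_0)}
\le\frac1{za}+\frac{Cc}{a^2}\,.
\end{equation}
Because $q'=-za'$, it follows that
\begin{equation}
\int_z^1\frac{2q'\,dz}{r(s+\Gamma_0)}\le\ln\frac{a(z)}c+C\,.
\end{equation}
Set $\nu=(M-Q)/c$. Integrating Eq.~(\ref{Deq}) out to the surface with this integrating factor, we find
\begin{equation}
D\le C\nu a\,,\qquad
\int_J\left(w\Gamma+\Gamma-\Gamma_0\right)\frac{dz}a\le C\nu\,.
\label{Dbound}
\end{equation}
The first bound gives $0\le s-\Gamma_0\le C\nu$. Since $\Gamma\ge a/C$, the second then gives
\begin{equation}
\int_J\left(w+|\Gamma-s|\right)dz\le C\nu\,.
\end{equation}

Now $\Delta=r_0(\lambda_\theta-1)$, and $r'=\lambda_rH\Gamma$ implies
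\begin{equation}
\Delta'=(\lambda_r-1)\,a+\lambda_rH\left[\Gamma-s+\frac qr(\lambda_\theta-1)\right].
\end{equation}
Equation~(\ref{kappa}) and the Schwarz inequality therefore yield
\begin{equation}
\max_J|\Delta|\le C\int_J\left(|\Delta|+|\Delta'|\right)dz
\le C\left(\sqrt{\nu/\kappa}+\nu\right).
\label{Deltabound}
\end{equation}

Suppose that $M-Q\le k_1\kappa c^3$ all along a path. If the constant $k_1$ is small enough, Eqs.~(\ref{Dbound}) and (\ref{Deltabound}) reproduce Eq.~(\ref{boot}) with $k/2$ in place of $k$. Equation~(\ref{boot}) holds for the static solution, so by continuity it holds on the whole path. The surface always has $r>Q$ and $(\nabla r)^2>0$, and thus stays outside the outer Reissner-Nordstr\"om horizon radius. We conclude that ${\cal B}\ge k_1\kappa c^3$. Moreover, Eq.~(\ref{Deltabound}) bounds the excursion of the surface by a quantity that vanishes with $M-Q$.

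\subsection{Upper bound}

To see that the power of $c$ cannot be improved, consider momentarily static states with $r=zY$ and $\lambda_r=\lambda_\theta=Y/H$. If we write $\Gamma=s-j$, then $D=rj(2s-j)/2$. Direct substitution shows that $r'=Y\Gamma$ and Eq.~(\ref{ms}) hold provided that
\begin{equation}
(Y-P)'=-\frac{Yj}z\,,\qquad (zj)'=\frac{j^2}2+\frac{wq'}Y\,.
\label{path}
\end{equation}
We impose $j(0)=0$ and $Y(0)=P(0)+\bar c$, with $-c\le\bar c\le c$. Iteration of the corresponding integral equations gives a solution near the center, with $j=O(z^2)$, that depends continuously on $\bar c$. For $\bar c=c$ it is the static solution.

Clearly $j\ge0$. As long as $j\le1$ and $|Y-P-\bar c|\le c$, the stretches differ from unity by at most $3c$, and so $w\le C\kappa c^2$. The second of Eqs.~(\ref{path}) then gives $(\sqrt z\,j)'\le C\kappa c^2z^{3/2}$. Hence
\begin{equation}
j\le C\kappa c^2z^2\,,\qquad |Y-P-\bar c|\le C\kappa c^2\,.
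\end{equation}
For small $c$ these improve on the assumed bounds, so the solution extends to $z=1$. There $Y=1+\bar c+O(c^2)$ and $s=\bar c+O(c^2)$, which gives $M-Q=D(1)\le C\kappa c^3$ for every $\bar c$.

At $\bar c=-c$ we have $\Gamma(1)<0$. As $\bar c$ is lowered from $c$, we must therefore meet a state containing a sphere with $\Gamma=0$, and hence with $(\nabla r)^2=0$. Combining the two bounds and restoring $Q$, we arrive at the following result.

\emph{Every spherical extremal solid has a positive barrier against trapped spheres. Near the critical limit of the family (\ref{scaled}),}
\begin{equation}
C_1\,\kappa\,Q\,\epsilon^{3/2}\le{\cal B}\le C_2\,\kappa\,Q\,\epsilon^{3/2},
\end{equation}
\emph{with positive constants $C_1$ and $C_2$ independent of $\epsilon$ and $\kappa$.}

The strain along the path just constructed is only of order $\sqrt\epsilon$, so the barrier is not an artifact of the restriction to the elastic range. The exponent has a simple interpretation. A strain of order $\sqrt\epsilon$ stores a proper energy of order $\kappa Q\epsilon$, and the redshift supplies a further factor of $\sqrt\epsilon$.

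\section{Concluding Remarks}

We have seen that the instability of quasi-black holes made of extremal dust belongs to the matter model rather than to the geometry. Any positive elastic moduli make the same spacetime a unique ground state that is linearly stable against radial and nonradial perturbations alike. The matter can be causal and obey the dominant energy condition, the body can have any shape, and hair is allowed. In the spherical families of Sec.~V the barrier against collapse is positive for every $\epsilon>0$, but disappears both in the critical limit and in the dust limit $\kappa\to0$.

Our estimates apply to solutions for as long as they exist with the stated regularity, and we have not proved global existence. The constant in Eq.~(\ref{bound}) depends on the background, and we have shown boundedness rather than decay. Nonlinear stability without symmetry remains open. Waves trapped in very compact bodies can decay extremely slowly~\cite{keir}, and it has been suggested that this leads to a nonlinear instability. For the solids considered here, any such process would be constrained by Eq.~(\ref{mass}), each term of which is bounded by the conserved quantity $M-Q$.

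\end{document}
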